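# A postman's proof of the Chebikin–Postnikov theorems on parking functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chebikin and Postnikov proved that the sum enumerator of generalized parking functions at $q=-1$ counts permutations with a given descent set. They also proved that a weighted version of this sum gives the volume of a generalized chain polytope. Their proofs use an involution and a separate induction on iterated integrals. We derive both theorems from one short double count. Its only input is that the signed number of times a walk on a line passes a point depends only on where the walk starts and ends.

## 1. The theorems

Let $a=(a_1\le\dots\le a_n)$ be a sequence of positive integers. A sequence $b=(b_1,\dots,b_n)$ of positive integers is an *$a$-parking function* if its increasing rearrangement $b'$ satisfies $b'_i\le a_i$ for all $i$. Let $\mathcal P_a$ be the set of these sequences, and put
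$$I_a(q)=\sum_{b\in\mathcal P_a}q^{\,b_1+\dots+b_n-n}.$$
Let $\beta_n(S)$ be the number of permutations $\pi\in\mathfrak S_n$ whose descent set $\{i:\pi_i>\pi_{i+1}\}$ equals $S$. We write $[P]=1$ if the statement $P$ is true and $[P]=0$ otherwise.

The paper [CP] has two main results, and we prove both.

**Theorem A** ([CP, Theorem 2.4]). *Let $S=\{i: 1\le i<n,\ a_{i+1}\text{ is odd}\}$. Then*
$$I_a(-1)=\begin{cases}0&\text{if $a_1$ is even,}\\ (-1)^{a_1+\dots+a_n-n}\,\beta_n(S)&\text{if $a_1$ is odd.}\end{cases}$$

For the second result, fix integers $0=\rho_0<\rho_1<\dots<\rho_k=n$ and real numbers $0<d_1\le\dots\le d_k$. With the convention $x_0=0$, define
$$Z=\{x\in\mathbb R_{\ge0}^n:\ x_{\rho_{j-1}}+x_{\rho_{j-1}+1}+\dots+x_{\rho_j}\le d_j\ \text{ for }1\le j\le k\}.$$

**Theorem B** ([CP, Theorem 3.1], for $\rho_1=1$). *Let $a_i=j$ for $\rho_{j-1}<i\le\rho_j$. Then*
$$
\begin{aligned}
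n!\operatorname{Vol}(Z)&=(-1)^{a_1+\dots+a_n}\sum_{b\in\mathcal P_a}\ \prod_{i=1}^n(-1)^{b_i}d_{b_i}\\
&=(-1)^{a_1+\dots+a_n}\sum_{\alpha}\binom{n}{\alpha_1,\dots,\alpha_k}(-1)^{\alpha_1+\alpha_3+\cdots}\,d_1^{\alpha_1}\cdots d_k^{\alpha_k},
\end{aligned}
$$
*where $\alpha$ runs over the weak compositions $(\alpha_1,\dots,\alpha_k)$ of $n$ with $\alpha_1+\dots+\alpha_j\ge\rho_j$ for all $j$.*

In the notation of [CP], take $\rho_j=1+\delta_1+\dots+\delta_{j-1}$. Then $Z$ is their polytope $\mathcal Z_S(d_1,\dots,d_k)$, and $(-1)^{a_1+\dots+a_n}$ is their sign $(-1)^{1+\delta_2+\delta_4+\cdots}$.

### Previous proofs

**The classical case.** For $a=(1,\dots,n)$, Kreweras's correspondence [K] turns Theorem A into the statement that the inversion enumerator of trees at $-1$ is the Euler number $E_n$. This has a generating function proof [GJ, Exercises 3.3.48–49] and a combinatorial proof by Pansiot [Pa]. Defant [D, §3.2] recently obtained a refinement by grouping classical parking functions by parking outcome. That argument arrives at Jacobi permutations, and a further theorem is needed to pass to alternating permutations.

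**General $a$.** According to [CP], Theorem A first arose in the algebraic work of Pak and Postnikov [PP]. The simplest proof I know of in the literature is the one in [CP, §2]. It encodes parking functions as filled horizontal strips in a Young diagram, assigns directions to cells, and defines which cells are moveable. It then checks that a move preserves the set of moveable cells, builds an involution, and classifies the strips with no moveable cell.

The only published proof of Theorem B that I know of is [CP, §3]. It is independent of the involution. It evaluates an $n$-fold integral block by block, with a signed sum over compositions as the induction hypothesis.

**A route through known formulas.** Weighted sums over parking functions can be written as volumes, determinants or Gončarov polynomials, by work of Pitman and Stanley [PS] and of Kung and Yan [KY]. One could assemble another proof of Theorem A by establishing such a formula, specializing it to weights of alternating sign, and identifying the resulting integral or determinant with $\pm\beta_n(S)$.

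### What is new

The theorems are not new, apart from the harmless freedom to take $\rho_1>1$. What is new, to my knowledge, is the Lemma below and the derivation of both theorems from it. Theorem A is the Lemma evaluated at one point, and Theorem B is its integral.

The proof of Theorem A is a single finite count. It needs no involution, analysis of fixed points, generating function, determinant or integral. The proof of Theorem B adds one affine change of variables and evaluates no iterated integral. Neither proof relies on a cited result.

Two ingredients have earlier sources. In the setting of Theorem A, our order of delivery is the right-to-left reading of the filled strip in [CP], whose argument is credited there to Pak and Postnikov. The change of variables in Section 4 is a variant of Stanley's passage from order polytopes to chain polytopes by taking differences [S].

## 2. The double count

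A postman walks along the real line from $p_0=0$ straight to $p_1$, then straight to $p_2$, and so on up to $p_{a_n}$. The part from $p_{j-1}$ to $p_j$ is *leg $j$*. Houses $1,\dots,n$ stand at distinct points $y_1,\dots,y_n$, none of them equal to any $p_j$.

Give each pass of a house the sign $+1$ if the postman is moving right and $-1$ if he is moving left. A pass of the house at $y$ changes the quantity $[\,y<\text{his position}\,]$ by exactly its sign. So on any stretch of the walk that starts at $u\ne y$ and ends at $v\ne y$, the signs of the passes at $y$ add up to
$$\chi(u,v;y):=[y<v]-[y<u].\tag{1}$$

**Lemma.** *Put $F(t_1,\dots,t_n)=\prod_{i=1}^n\chi(t_{i-1},p_{a_i};t_i)$, where $t_0=0$. Then*
$$\sum_{b\in\mathcal P_a}\ \prod_{h=1}^n\chi(p_{b_h-1},p_{b_h};y_h)=\sum_{\pi\in\mathfrak S_n}F(y_{\pi_1},\dots,y_{\pi_n}).\tag{2}$$

*Proof.* The postman must deliver one letter to each house as he passes it, and for every $i$ he must make his $i$-th delivery by the end of leg $a_i$. A *schedule* is a choice of one pass at each house that meets these deadlines. Its sign is the product of the signs of the chosen passes. We count schedules with their signs in two ways.

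*By legs.* A leg passes a house at most once, so a schedule is determined by the legs $b_1,\dots,b_n$ on which houses $1,\dots,n$ are served. The $i$-th delivery takes place on leg $b'_i$, so the deadlines say exactly that $b\in\mathcal P_a$. The factor $\chi(p_{b_h-1},p_{b_h};y_h)$ is the sign with which leg $b_h$ passes house $h$, or $0$ if it does not pass it. This gives the left side of (2).

*By order of delivery.* Fix the order $\pi_1,\dots,\pi_n$ in which the houses are served, and put $t_i=y_{\pi_i}$. Suppose the first $i-1$ deliveries have just been made, all on time. The postman is at $t_{i-1}$, and he has not yet finished leg $a_i$, because $a$ is non-decreasing. His options for the $i$-th delivery are the passes at $t_i$ from now until he finishes that leg at $p_{a_i}$. By (1), their signs add up to $\chi(t_{i-1},p_{a_i};t_i)$, *whatever his earlier choices were*. The $i$-th delivery therefore multiplies the signed count by this factor, and the schedules with order $\pi$ contribute $F(t_1,\dots,t_n)$. This gives the right side of (2). ∎

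## 3. Proof of Theorem A

Let the postman walk $0,1,0,1,\dots$, and place the houses at $1>y_1>\dots>y_n>0$. Leg $j$ passes every house with sign $(-1)^{j-1}$, so (2) reads
$$I_a(-1)=\sum_{\pi\in\mathfrak S_n}[a_1\text{ odd}]\ \prod_{i=1}^{n-1}\Big([a_{i+1}\text{ odd}]-[\pi_i<\pi_{i+1}]\Big).$$
The factor in parentheses is $[\pi_i>\pi_{i+1}]$ if $a_{i+1}$ is odd, and $-[\pi_i<\pi_{i+1}]$ if $a_{i+1}$ is even. So a term is nonzero exactly when $a_1$ is odd and $\pi$ has descent set $S$, and it then equals $\prod_{i=1}^n(-1)^{a_i-1}$. ∎

*Example.* Take $a=(1,3)$. The parking functions with delivery order $12$ are $(1,2)$ and $(1,3)$, and their signs cancel. Those with delivery order $21$ are $(1,1)$, $(2,1)$ and $(3,1)$, with signs $+,-,+$. Thus $I_a(-1)=1=\beta_2(\{1\})$.

## 4. Proof of Theorem B

Let leg $j$ have length $d_j$ and direction $s_j=(-1)^{j-1}$, so that $p_j-p_{j-1}=s_jd_j$. Let $J_j$ be the closed interval that it covers. The postman turns around after each leg and the lengths do not decrease, so
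$$0\in J_1\subseteq J_2\subseteq\dots\subseteq J_k.$$

**Step 1: $F$ is an indicator function, up to sign.** Let $T$ be the set of $t\in\mathbb R^n$ such that each $t_i$ lies weakly between $t_{i-1}$ and $p_{a_i}$. Away from finitely many hyperplanes, $F(t)\neq0$ exactly when $t\in T$.

For $t\in T$ we have $t_{i-1}\in J_{a_i}$ for all $i$. Indeed $t_0\in J_1$, the condition $t_{i-1}\in J_{a_i}$ forces $t_i\in J_{a_i}$, and the intervals are nested. Since leg $a_i$ ends at $p_{a_i}$, the direction from $t_{i-1}$ to $p_{a_i}$ is $s_{a_i}$. Hence
$$F(t)=s_{a_1}\cdots s_{a_n}\,[t\in T]\quad\text{almost everywhere.}\tag{3}$$
It also follows that $t\in T$ if and only if, for every $j$, the points
$$p_{j-1},\ \ t_{\rho_{j-1}},\ \ t_{\rho_{j-1}+1},\ \dots,\ t_{\rho_j},\ \ p_j\tag{4}$$
lie in this order along leg $j$, with ties allowed.

**Step 2: $\operatorname{Vol}(T)=\operatorname{Vol}(Z)$.** Take gaps in (4) as new coordinates:
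$$x_i=s_j(t_{i+1}-t_i)\quad(\rho_{j-1}<i<\rho_j),\qquad x_{\rho_j}=s_j(p_j-t_{\rho_j}).$$
The affine map $t\mapsto x$ is triangular with diagonal entries $\pm1$, so it is a volume-preserving bijection of $\mathbb R^n$.

Measure all the gaps in (4) in the direction $s_j$. The first is $s_j(t_{\rho_{j-1}}-p_{j-1})=x_{\rho_{j-1}}$, because $s_j=-s_{j-1}$ (for $j=1$ both sides are $0$). Call the second gap $g_j$. The remaining gaps are $x_{\rho_{j-1}+1},\dots,x_{\rho_j}$. The gaps add up to $d_j$, so
$$g_j=d_j-(x_{\rho_{j-1}}+x_{\rho_{j-1}+1}+\dots+x_{\rho_j}).$$
Thus all gaps are nonnegative for all $j$ exactly when $x\in Z$. The map therefore sends $T$ onto $Z$.

**Step 3: integrate the Lemma.** Identity (2) holds for almost all $y\in\mathbb R^n$. Integrate it over $\mathbb R^n$. On the left, use $\int_{\mathbb R}\chi(u,v;y)\,dy=v-u$ in each variable. On the right, all $n!$ terms have the same integral, which is given by (3) and Step 2. We obtain
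$$\sum_{b\in\mathcal P_a}\ \prod_{h=1}^n s_{b_h}d_{b_h}=n!\;s_{a_1}\cdots s_{a_n}\operatorname{Vol}(Z).$$
Multiplying by $s_{a_1}\cdots s_{a_n}$ gives the first formula of Theorem B.

For the second formula, let $\alpha_j$ be the number of entries of $b$ equal to $j$. Then $b\in\mathcal P_a$ exactly when $\alpha_1+\dots+\alpha_j\ge\rho_j$ for all $j\le k$, and each such $\alpha$ comes from $\binom{n}{\alpha_1,\dots,\alpha_k}$ sequences $b$. ∎

**Remark.** Chebikin and Postnikov point out that Theorem B resembles the Pitman–Stanley volume formula. The two are integrals of the same identity. Take $a=(1,\dots,n)$ and a postman who never turns, so that $p_j=c_1+\dots+c_j$ with all $c_j>0$. Integrating (2) then gives
$$\sum_{b\in\mathcal P_a}c_{b_1}\cdots c_{b_n}=n!\operatorname{Vol}\{t:\ 0\le t_1\le\dots\le t_n,\ \ t_i\le c_1+\dots+c_i\text{ for all }i\}.$$
In the coordinates $t_i-t_{i-1}$ this is [PS, Theorem 1]. In this case nothing cancels, and our count reduces to the order-statistics argument of [PS, §2].
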